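\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand\theenumi{\alph{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{main}{Theorem}
\renewcommand\themain{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
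\newcommand{\Aut}{\on{Aut}}
\newcommand{\Pic}{\on{Pic}}
\newcommand{\Map}{\on{Map}}
\newcommand{\Free}{\on{Free}}
\newcommand{\Hilb}{\on{Hilb}}
\newcommand{\depth}{\on{depth}}
\newcommand{\ord}{\on{ord}}
\newcommand{\qu}{/\kern-.7ex/}

\begin{document}

\title[Holomorphic maps to quotients]{Wall-crossing and the homology of spaces of holomorphic maps to quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Cohen-Jones-Segal conjecture predicts that holomorphic maps of large degree from a curve to a suitable variety approximate continuous maps in homology. We prove that this property, formulated with jet conditions, passes from a smooth complete variety to every smooth variety isomorphic to it in codimension one. In particular it is preserved by flips and flops of geometric invariant theory quotients. We then establish the property, in every genus and in an explicit cone of degrees, for varieties that agree in codimension one with a Zariski locally trivial quotient of a representation of a connected linear algebraic group, which need not be reductive. This applies to the Hilbert scheme of $n$ points in the plane for all $n$ outside a set of density zero. The results extend work of Segal \cite{se}, Kirwan \cite{ki}, Guest \cite{gu} and Aumonier \cite{au}.
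\end{abstract}

\maketitle
\tableofcontents

Let $C$ be a smooth connected complex projective curve of genus $g$. Woodward \cite{wo} compares integrals over spaces of maps from $C$ to a quotient with integrals over spaces of gauged maps. Here we use gauged maps to study the homology of the spaces themselves.

Segal \cite{se} showed that holomorphic maps of large degree to projective space approximate continuous maps. There are similar theorems for Grassmannians \cite{ki}, flag varieties \cite{bhmm}, toric varieties \cite{gu}, and certain blow-ups and del Pezzo surfaces \cite{dt}, \cite{dltt}. The general expectation goes back to Cohen-Jones-Segal \cite{cjs}. For rationally connected targets it is proved in \cite{st} after passing to a homotopy colimit over the degree. Our statements concern a single large degree.

Let $X$ be a smooth complex variety. Fix a coherent sheaf $\cE$ on $X$ and classes $L_1,\dots,L_t\in\Pic(X)\otimes\Q$. The \emph{depth} of $d\in H_2(X,\Z)$ is
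$$\depth(d)=\min_k\,(L_k,d).$$
A holomorphic map $f:C\to X$ is \emph{$\rho$-free} if
$$H^1(C,f^*(TX\oplus\cE)\otimes L)=0\quad\text{for all line bundles $L$ with }\deg L\ge-\rho .$$
We say that $(X,\cE)$ has the \emph{Segal property} if, in any given range of homological degrees, the sufficiently free maps of a sufficiently deep class have the integral homology of the space of continuous maps, and this persists when a jet of bounded length is prescribed. The precise formulation is Definition \ref{segal}. Two varieties are \emph{isomorphic in codimension one} if they share an open subset whose complement in each has codimension at least two. This identifies their Picard groups and their second homology groups.

\begin{main}\label{A} {\rm (Wall-crossing)}
Let $X$ be a smooth complete variety and $X'$ a smooth variety isomorphic to $X$ in codimension one. Let $\cE,\cE'$ be coherent sheaves on $X,X'$ that agree on the common open subset. If $(X,\cE)$ has the Segal property, then so does $(X',\cE')$.
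\end{main}

For the second result let $H$ be a connected linear algebraic group and $V$ a representation with composition factors $V_1,\dots,V_t$. Let $U\subset V$ be an invariant open subset whose complement has codimension at least two, and suppose that $U\to X^\circ$ is a Zariski locally trivial principal $H$-bundle.

\begin{main}\label{B} {\rm (Linear quotients in codimension one)}
Let $X$ be any smooth variety containing $X^\circ$ as an open subset with complement of codimension at least two. Let $\cE$ be a coherent extension of $U\times_HV$ to $X$, and define the depth using $L_k=\det(U\times_HV_k)^{1/\dim V_k}$. Then $(X,\cE)$ has the Segal property.
\end{main}

\begin{main}\label{C} {\rm (Hilbert schemes)}
Let $n\ge2$ be neither of the form $r(r+1)/2$ nor of the form $2s(s+1)$. Then $\Hilb^n(\P^2)$ satisfies the hypotheses of Theorem \ref{B}, and the classes of positive depth are the lattice points of a non-empty open cone.
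\end{main}

For $X=X^\circ$, Theorem \ref{B} is in essence a combination of Aumonier's $h$-principle \cite{au} with the stratification of Atiyah-Bott \cite{ab}, and we claim no novelty for that case. The new point in all three theorems is that a subset of codimension two can be \emph{put back}. Maps that meet $X-X^\circ$ may form a divisor in the space of maps, and the torsor $U$ need not extend over $X-X^\circ$. We handle these maps by an induction on the homological degree, based on a comparison theorem which gains a degree for each point of incidence.

These results fall short of the general conjecture. Theorem \ref{A} transfers the Segal property but does not produce it. The cone in Theorems \ref{B} and \ref{C} may be smaller than the cone of movable curves. We treat homology and not homotopy, and we do not make the stable range explicit.

\section{Sections avoiding a subset of codimension two}

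In this section we prove the topological comparison theorem. Homology has integer coefficients. A map is \emph{$a$-acyclic} if its relative homology vanishes in degrees at most $a$. Manifolds are separable and modelled on Hilbert spaces, possibly of finite dimension. Spaces of maps and sections are taken in the Sobolev class $W^{3,2}$. They are then manifolds, consist of $C^1$ maps, and have the homotopy type of the corresponding spaces of continuous maps.

We use Smale's transversality theorem \cite{sm} in the following form, called \emph{general position}. Suppose that a closed subset $\Sigma$ of a manifold $B$ is covered by the images of countably many $C^1$ Fredholm maps of index at most $-\kappa$. Then $(B,B-\Sigma)$ is $(\kappa-1)$-connected.

\subsection{Homology with supports}

Fix a continuous map $\iota:F\to\Phi$. If $\Sigma$ is closed in an open subset $\Omega\subset\Phi$, let $h_*(\Sigma)$ be the homology of the cone of
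$$C_*(\iota^{-1}\Omega,\iota^{-1}(\Omega-\Sigma))\to C_*(\Omega,\Omega-\Sigma).$$
By excision it does not depend on $\Omega$. If $\Sigma$ is open, it is the relative homology of $\iota^{-1}\Sigma\to\Sigma$. The standard properties of singular homology give the following.
\begin{enumerate}
\item {\rm (Localization)} For $\Sigma'$ closed in $\Sigma$ there is an exact sequence
$$h_{n+1}(\Sigma')\to h_n(\Sigma-\Sigma')\to h_n(\Sigma)\to h_n(\Sigma').$$
\item {\rm (Mayer-Vietoris)} For $\Sigma,\Sigma'$ closed in $\Omega$ there is an exact sequence
$$h_{n+1}(\Sigma\cap\Sigma')\to h_n(\Sigma\cup\Sigma')\to h_n(\Sigma)\oplus h_n(\Sigma').$$
\item {\rm (Continuity)} For a decreasing sequence of closed subsets $\Sigma_l$ of $\Omega$ one has $h_n(\bigcap\Sigma_l)=\varinjlim h_n(\Sigma_l)$.
\end{enumerate}

\begin{lemma}\label{leray} {\rm (Fiberwise comparison)}
Let $T$ be a finite-dimensional complex manifold and $q:\Phi\to T$ a map such that $q$ and $q\iota$ are submersions of manifolds. Let $T_0\subset T$ be a closed analytic subset of complex codimension at least $c\ge0$. If $F_t\to\Phi_t$ is $a$-acyclic for all $t\in T_0$, then $h_n(q^{-1}T_0)=0$ for $n\le a+2c$.
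\end{lemma}

\begin{proof}
Stratify $T_0$ by submanifolds. The preimages of a stratum in $F$ and $\Phi$ have Thom classes pulled back from $T$. Localization and the Thom isomorphism therefore reduce us to the case $T_0=T$, $c=0$. By the Mayer-Vietoris sequence for open sets and passage to increasing unions, it suffices to treat the preimage of a relatively compact open box $Q$ in a chart.

Let $m=\dim_{\mathbb R}T$. We claim that for a compact polyhedron $K$ in the chart,
$$h_n(q^{-1}K)=0\quad\text{for } n\le a+m-\dim K.$$
For finite $K$ this is the Thom isomorphism. In general use induction on $\dim K$. If $K=K'\cup K''$ with $\dim(K'\cap K'')<\dim K$, then by Mayer-Vietoris a non-zero class in the stated range has non-zero restriction to $K'$ or to $K''$. Subdividing repeatedly, we find a nested sequence of simplices shrinking to a point, on each of which the class is non-zero. This contradicts continuity and proves the claim. The Lemma follows from the exact sequence
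$$h_{n+1}(q^{-1}\partial Q)\to h_n(q^{-1}Q)\to h_n(q^{-1}\overline Q).\qedhere$$
\end{proof}

\subsection{The comparison theorem}

Let $\YY\to C$ be a holomorphic submersion and $\ZZ\subset\YY$ a closed analytic subset meeting each fiber in complex codimension at least two. Let $\Phi$ be a union of components of the space of sections $\Gamma(\YY)$, and let $\iota:F\to\Phi$ be a smooth map from a manifold. Write $\Phi^\circ\subset\Phi$ for the open set of sections missing $\ZZ$, and $F^\circ=\iota^{-1}\Phi^\circ$. For a finite set $S\subset C$, evaluation at $S$ is a submersion from $\Phi$ to $\prod_{p\in S}\YY_p$.

\begin{theorem}\label{key} {\rm (Comparison along a subset of codimension two)}
Let $a\ge-1$. Suppose that for every non-empty $S\subset C$ with at most $a+2$ elements,
\begin{enumerate}
\item evaluation at $S$ is a submersion on $F$, and
\item the map of fibers $F_t\to\Phi_t$ is $a$-acyclic for all $t\in\prod_{p\in S}\ZZ_p$.
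\end{enumerate}
Then $h_n(\Phi-\Phi^\circ)=0$ for $n\le a+2$. Hence, for $i\le a+1$, the map $F\to\Phi$ is $i$-acyclic if and only if $F^\circ\to\Phi^\circ$ is.
\end{theorem}

The numerology is that of Vassiliev's resolution of a discriminant \cite{va}, \cite{au} and of the convergence estimates of Goodwillie-Weiss \cite{gw}. The proof below requires no linear structure on $F$ and no isotopy invariance in the points of $C$.

\begin{proof}
Fix a smooth triangulation of $C$. Consider compact polyhedra $K_0,\dots,K_k\subset C$, with $K_1,\dots,K_k$ non-empty, such that $K_l\cap K_{l'}\subset K_0$ for $1\le l<l'\le k$. Let $h_n(K_0;K_1,\dots,K_k)$ be $h_n$ of the locally closed set of sections that miss $\ZZ$ over $K_0$ and meet $\ZZ$ over each of $K_1,\dots,K_k$. Define the \emph{excess} of this group to be
$$s=n-\sum_{l=1}^k(4-\dim K_l).$$
We claim that the group vanishes whenever $1\le k\le a+2$ and $k+s\le a+1$. The case $K_0=\emptyset$, $k=1$, $K_1=C$ is the first assertion of the Theorem. The second follows by localization.

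\smallskip\noindent\emph{Step 1: Negative excess.}
A section in the support meets $\ZZ$ over points $p_l\in K_l-K_0$, and these points are distinct. Decompose the $K_l$ into open simplices $\sigma_l$. Decompose $\ZZ$ into countably many submanifolds, each of which is submersive over $C$ or contained in a fiber. By (a), the incidence locus in $F\times\prod(\sigma_l-K_0)$ is a countable union of $C^1$ submanifolds of real codimension at least $4k$. The same holds for $\Phi$. By general position the homology with supports of $F$ and of $\Phi$ vanishes in degrees less than $\sum(4-\dim K_l)$. This proves the claim for $s<0$.

From now on $s\ge0$, so that $k\le a+1$ and $s\le a$. We use induction on $s$, and for fixed $s$ induction on $\sum_{l\ge1}\dim K_l$. The inductive hypothesis applies in particular to groups with $k+1$ sets and excess at most $s-1$.

\smallskip\noindent\emph{Step 2: Subdivision.}
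Suppose $K_1=K'\cup K''$, where $K',K''$ are non-empty and $W=K'\cap K''$ is empty or of smaller dimension than $K_1$. Write $\Sigma',\Sigma'',\Sigma_W$ for the supports obtained on replacing $K_1$ by $K',K'',W$. Localization along $\Sigma_W\subset\Sigma'\cap\Sigma''$ gives an exact sequence
$$h_{n+1}(K_0\cup W;K',K'',K_2,\dots,K_k)\to h_{n+1}(\Sigma'\cap\Sigma'')\to h_{n+1}(\Sigma_W).$$
The first group has excess at most $s+1-(4-\dim K_1)\le s-1$. The last group has empty support, or has excess at most $s$ and smaller total dimension. So both vanish. By Mayer-Vietoris,
$$h_n(K_0;K_1,\dots,K_k)\to h_n(\Sigma')\oplus h_n(\Sigma'')$$
is injective. The same argument applies to each $K_l$. By repeated subdivision and continuity, a non-zero class would have non-zero image in $h_n(K_0;p_1,\dots,p_k)$ for some points $p_l\in K_l$. Note that $n\le4k+s$.

\smallskip\noindent\emph{Step 3: Points.}
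If some $p_l$ lies in $K_0$, the support is empty. Otherwise the $p_l$ are distinct and there is an exact sequence
$$h_{n+1}(\emptyset;p_1,\dots,p_k,K_0)\to h_n(K_0;p_1,\dots,p_k)\to h_n(\emptyset;p_1,\dots,p_k).$$
The first group has empty support if $K_0=\emptyset$, and otherwise has excess at most $n+1-4k-2\le s-1$. The last group vanishes by Lemma \ref{leray} and (b), since $\prod\ZZ_{p_l}$ has complex codimension at least $2k$ and $n\le a+4k$. This proves the claim.
\end{proof}

\section{Jets and dilatations}

In this section we reduce the Segal property to a statement about maps that meet a given subset of codimension two only at prescribed points.

\subsection{The Segal property}

A \emph{jet} is a morphism $j:D\to X$ from an effective divisor $D\subset C$, possibly empty. Its \emph{length} is $\deg D$. Let $\Free^\rho_d(j)$ be the space of $\rho$-free maps of class $d$ that restrict to $j$. Let $\Map_d(j)$ be the space of all maps of class $d$ that agree with $j$ on the underlying set of $D$.

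Freeness is an open condition, because $H^1$ on a curve commutes with base change and $\Pic^{-\rho}(C)$ is compact. If $D\le D'$ and $\deg D'\le\rho$, then $\Free_d^\rho(j)$ is a complex manifold, and restriction to $D'$ is a submersion to the space of jets extending $j$.

Given $\rho_0\le\rho_1$, call a set $F$ \emph{admissible} for $j$ if it is open in the classical topology and
$$\Free_d^{\rho_1}(j)\subset F\subset\Free_d^{\rho_0}(j).$$
A statement holds \emph{eventually} if there is $\rho_0$ such that for every $\rho_1\ge\rho_0$ there is $N$ such that the statement holds whenever $\depth(d)\ge N$. One may always increase $\rho_0$, so finitely many statements about admissible sets that hold eventually do so simultaneously.

\begin{definition}\label{segal} {\rm (Segal property)}
The pair $(X,\cE)$ has the \emph{Segal property} if for all $i,\ell$ the following holds eventually: for every jet $j$ of length at most $\ell$ and every admissible $F$, the map $F\to\Map_d(j)$ is $i$-acyclic.
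\end{definition}

In particular $\Free_d^\rho(j)\to\Map_d(j)$ is then $i$-acyclic for large $\rho$ and all sufficiently deep $d$. Allowing intermediate open sets makes the definition insensitive to bounded shifts of $\rho$.

\subsection{Models}

Let $Z\subset X$ be closed of codimension at least two and $X^\circ=X-Z$. Fix a finite cover of $X$ by affine charts with \'etale coordinates $x=(x_1,\dots,x_m)$. Let $z$ denote a local coordinate on $C$ centered at the point under discussion. The \emph{contact order} of a germ $\gamma$ with $Z$ is the least order of vanishing along $\gamma$ of a local equation of $Z$.

\begin{definition} {\rm (Model of a jet)}
Let $M>\nu$. A \emph{$(\nu,M)$-jet} is a jet on a divisor $M\sum_{p\in S}p$ whose contact order with $Z$ at each $p\in S$ is at most $\nu$. Represent it at $p$ by a holomorphic germ $\gamma$. The \emph{model} $\XX\to C$ of the jet is obtained from $X\times(C-S)$ by adding a fiber $\C^m$ over each $p\in S$, with coordinates $(z,y)$ given by
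$$x=\gamma(z)+z^My.$$
\end{definition}

This is an iterated N\'eron dilatation \cite[Section 3.2]{blr}. Its holomorphic sections are the maps extending the jet. Since $M>\nu$, some equation of $Z$ pulls back near the new fiber to a power of $z$ times a unit. Thus $\ZZ=Z\times(C-S)$ is closed in $\XX$. Put $\XX^\circ=\XX-\ZZ$, and write $\Gamma_d$ for sections whose underlying map to $X$ has class $d$.

\begin{lemma}\label{cut} {\rm (Sections of a model)}
The map $\Gamma_d(\XX)\to\Map_d(j)$ is a weak equivalence. The space $\Gamma(\XX^\circ)$ is weakly equivalent to the direct limit, over shrinking discs around $S$, of the spaces of sections that agree on the discs with any given holomorphic germs of sections.
\end{lemma}

\begin{proof}
Near $p$, a compact family of sections takes values in the chart $y$, in a region with convex fibers that misses $\ZZ$. A compact family in $\Map_d(j)$ takes values near $p$ in a coordinate ball around $\gamma(0)$. In each case linear interpolation with a cut-off function deforms the family so that it equals the given germ near $p$, and preserves this condition where it already holds. This proves the second statement. For the first, apply it to the germ $y=0$ and observe that both spaces are equivalent to the same direct limit.
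\end{proof}

We need a uniform form of Taylor's formula, of the kind that underlies the change of variables formula for arcs \cite{dl}.

\begin{lemma}\label{taylor} {\rm (Taylor expansion along an arc)}
Let $\theta$ be a regular function on a chart and $\varphi$ a regular function on $\{\theta\neq0\}$. For each $\nu$ there is $e$ such that for every germ $\gamma$ in the chart with $\ord\theta(\gamma)\le\nu$, the quantities $\varphi(\gamma)$ and $d\varphi(\gamma)$ are $O(z^{-e})$, and for $M>\nu$
$$\varphi(\gamma+z^My)=\varphi(\gamma)+z^Md\varphi(\gamma)y+O(z^{2M-e})$$
locally uniformly in $y$.
\end{lemma}

\begin{proof}
Choose $b$ with $\theta^b\varphi$ regular. On a ball of radius $\epsilon|z|^\nu$ around $\gamma(z)$ the function $|\theta|$ is bounded below by a multiple of $|z|^\nu$, so $\varphi=O(z^{-b\nu})$ there. Cauchy's estimates give the result with $e=(b+2)\nu$.
\end{proof}

\subsection{Reduction to an open subset}

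Consider the following condition on $(X,\cE,Z)$ and integers $M>\nu$. As before, $F^\circ$ denotes the set of elements of $F$ that miss $\ZZ$.
\begin{quote}
$(*_{\nu,M})$ For all $i,\ell$ the following holds eventually: for every $(\nu,M)$-jet supported at no more than $\ell$ points and every admissible $F$, the map $F^\circ\to\Gamma_d(\XX^\circ)$ is $i$-acyclic.
\end{quote}

\begin{proposition}\label{crit} {\rm (Removing and restoring a subset of codimension two)}
\begin{enumerate}
\item The Segal property implies $(*_{\nu,M})$ for all $M>\nu$.
\item If for each $\nu$ the condition $(*_{\nu,M})$ holds for all large $M$, then $(X,\cE)$ has the Segal property.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j$ be a $(\nu,M)$-jet with support $S$, and let $F$ be admissible. We first examine the hypotheses of Theorem \ref{key} for $F\to\Gamma_d(\XX)$. The first holds once $\rho_0\ge M|S|+a+2$. The second concerns only points outside $S$, since $\ZZ$ misses the new fibers. The fiber $F_t$ is admissible for the jet $j\cup t$, which has length at most $M|S|+a+2$, and $\Phi_t\simeq\Map_d(j\cup t)$ as in Lemma \ref{cut}. So the second hypothesis is an instance of Definition \ref{segal} in degree $a$. Taking $a=i$ proves (a).

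For (b) we prove the statement of Definition \ref{segal} by induction on $i$, for all $\ell$ at once. It is vacuous for $i=-1$. Assume it for $i-1$. Theorem \ref{key} with $a=i-1$, together with $(*_{\nu,M})$, gives the statement in degree $i$ for $(\nu,M)$-jets supported at no more than $\ell$ points. Here $\nu$ is arbitrary and $M$ is large.

Now let $j$ be any jet of length at most $\ell$, with support $S$. For $M>\max(\ell,\nu)$, the extensions of $j$ to $M\sum_{p\in S}p$ form an affine space $T$. Let $T'\subset T$ be the open set of $(\nu,M)$-jets. In each chart fix a non-zero function vanishing on $Z$, and let $m_0\ge1$ bound the multiplicities of these functions. We claim that $T-T'$ has complex codimension at least $\nu/m_0-\ell$. Indeed, after a linear change of coordinates such a function is a unit times a Weierstrass polynomial in $x_1$ of degree at most $m_0$. Given $x_2(z),\dots,x_m(z)$, vanishing to order greater than $\nu$ forces $x_1(z)$ to agree with one of the Puiseux roots to order greater than $\nu/m_0$.

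Choose $\nu$, depending only on $i$ and $\ell$, so that this codimension exceeds $i+2$. Then choose $M$. For $\rho_0\ge M\ell$ and $F$ admissible for $j$, restriction $F\to T$ is a submersion. By general position both $F|_{T'}\to F$ and $T'\to T$ are $(i+1)$-connected. The fibers of $F$ over $T'$ are admissible for $(\nu,M)$-jets, so eventually they map $i$-acyclically to $\Map_d(j)$. By Lemma \ref{leray},
$$F|_{T'}\to\Map_d(j)\times T'$$
is $i$-acyclic. Hence so is $F\to\Map_d(j)$.
\end{proof}

\section{Wall-crossing}

In this section we prove Theorem \ref{A}, by expressing a jet condition in $X'$ as a contractible family of jet conditions in $X$. Call two coherent sheaves on $C$, identified away from a finite set, \emph{$c$-commensurable} if modulo torsion each contains the twist of the other by $\cO(-D)$, for some effective $D$ of degree at most $c$. Torsion does not affect $H^1$. So if one of them has $H^1(\,\cdot\otimes L)=0$ for $\deg L\ge-\rho$, then so does the other for $\deg L\ge-\rho+c$.

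\begin{proof}[Proof of Theorem \ref{A}]
Let $X^\circ$ be the common open subset, with complements $Z\subset X$ and $Z'\subset X'$. We verify $(*_{\nu,M})$ for $X'$. Let $j'$ be a $(\nu,M)$-jet in $X'$ with support $S$, where $|S|\le\ell$, and with model $\XX'$. Let $\gamma'$ be its germ at $p\in S$. Since $X$ is complete, $\gamma'$ determines a germ $\gamma$ in $X$.

\smallskip\noindent\emph{Step 1: Uniform bounds.}
Let $Y\subset X'\times X$ be the closure of the diagonal of $X^\circ$. The preimages of $Z$ and $Z'$ in $Y$ have the same support, and $(\gamma',\gamma)$ is a germ in $Y$. By the Nullstellensatz, the contact order of $\gamma$ with $Z$ is at most some $\nu_1$ depending only on $\nu$.

Choose charts $O'\ni\gamma'(0)$ and $O\ni\gamma(0)$. On $Y\cap(O'\times O)$, the complement of $O'\cap O\cap X^\circ$ is again the preimage of $Z'$. Cover $O'\cap O\cap X^\circ$ by finitely many principal open subsets of $O'$, and also of $O$. By the Nullstellensatz, in each cover some defining function has order along the germ bounded in terms of $\nu$. So Lemma \ref{taylor} applies to the change of coordinates $x=\tau(x')$ and to its inverse, with $e$ depending only on $\nu$. With $J=d\tau(\gamma')$ we obtain
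\begin{equation}\label{change}
\tau(\gamma'+z^My)=\gamma+z^MJy+O(z^{2M-e}),\qquad J^{\pm1}=O(z^{-e}).
\end{equation}
Take $M>2e+\nu_1+1$ and put $M_1=M+e+1$.

The pull-backs of $TX\oplus\cE$ and $TX'\oplus\cE'$ to $Y$ are isomorphic over $X^\circ$. The isomorphism and its inverse extend after multiplication by a fixed power of the ideal of $Y-X^\circ$. Thus their pull-backs along any holomorphic section of $\XX'^\circ$ are $c$-commensurable, with $c$ depending only on $\nu$ and $\ell$. The same applies to the two extensions of any fixed line bundle.

If a section of $\XX'^\circ$ equal to $\gamma'$ near $S$ has class $d$ in $X'$, then its class $d_1$ in $X$ differs from $d$ by a term depending only on the germs. By the preceding remark on line bundles, $|\depth(d_1)-\depth(d)|$ is bounded in terms of $\nu$ and $\ell$.

\smallskip\noindent\emph{Step 2: Fibering by jets in $X$.}
Let $F$ be admissible for $j'$. By \eqref{change}, the $M_1$-jet in $X$ of a section $y(z)$ of $\XX'$ is $\gamma+z^MJy(z)$ modulo $z^{M_1}$. It is an affine function of $y$ modulo $z^{2e+1}$. Let $T$ be the product over $p\in S$ of the affine spaces of jets obtained in this way. For large $\rho_0$ the map $F^\circ\to T$ is a submersion.

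Each $j\in T$ is a $(\nu_1,M_1)$-jet in $X$. Represent it by the germs $\tau(\gamma'+z^My_0(z))$, and let $\XX$ be its model. Lemma \ref{taylor} for $\tau^{-1}$ shows that a change of order $z^{M_1}$ in $x$ changes $x'$ by $O(z^{M+1})$. Hence the identity of $X^\circ\times(C-S)$ extends to a holomorphic map $\XX^\circ\to\XX'^\circ$. By Lemma \ref{cut} it induces a weak equivalence
$$\Gamma_{d_1}(\XX^\circ)\to\Gamma_d(\XX'^\circ).$$
The fiber $F^\circ_j$ is an open set of holomorphic sections of $\XX^\circ$. By commensurability it lies between $\Free_{d_1}^{\rho_1+c}(j)^\circ$ and $\Free_{d_1}^{\rho_0-c}(j)^\circ$. It therefore equals $F_1^\circ$, where
$$F_1=F^\circ_j\cup\Free_{d_1}^{\rho_1+c}(j)$$
is admissible in $X$ for the parameters $\rho_0-c,\rho_1+c$.

By Proposition \ref{crit} (a) for $X$, eventually $F_j^\circ\to\Gamma_d(\XX'^\circ)$ is $i$-acyclic for all $j\in T$. Lemma \ref{leray} shows that $F^\circ\to\Gamma_d(\XX'^\circ)\times T$ is $i$-acyclic. Since $T$ is contractible, this is $(*_{\nu,M})$ for $X'$. Proposition \ref{crit} (b) completes the proof.
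\end{proof}

\begin{example} {\rm (Variation of the polarization)}
Let a reductive group $G$ act on an arbitrary smooth projective variety $W$. Consider two polarizations for which $G$ acts freely on the semistable loci, and suppose that these loci differ in codimension at least two. By Theorem \ref{A}, one quotient $W\qu G$ has the Segal property if and only if the other does. No condition on the canonical class is needed.
\end{example}

\section{Gauged maps and non-reductive quotients}

In this section we prove Theorems \ref{B} and \ref{C}. Keep the notation of Theorem \ref{B} and put $Z=X-X^\circ$. Let $R\subset H$ be a Levi subgroup and $\mathfrak h$ the Lie algebra of $H$. The space $U$ is $2$-connected and the pair $(X,X^\circ)$ is $3$-connected. So $X$ is simply connected and $H_2(X,\Z)\cong\pi_1(H)=\pi_1(R)$. In particular each $\Map_d(j)$ is connected. By Lemma \ref{cut} and general position, so is $\Gamma_d(\XX^\circ)$.

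\subsection{The model as a quotient}

We first describe sections of $\XX^\circ$ as gauged maps with poles and level structure.

\begin{lemma}\label{model} {\rm (Quotient presentation of a model)}
Given $\nu$, let $M$ be sufficiently large. For a $(\nu,M)$-jet with support $S$ and a class $d$ there exist a holomorphic $H$-bundle $P$ on $C$, and extensions over $C$
$$\cH,\ \cV,\ \cU\quad\text{of}\quad \Aut(P),\ P\times_HV,\ P\times_HU\quad\text{from } C-S,$$
with the following properties.
\begin{enumerate}
\item $\cH$ is a holomorphic family of groups with Lie algebra $\on{ad}(P)(-MS)$. It acts by affine transformations on the affine bundle $\cV$.
\item $\cU\subset\cV$ is open and contains the fibers over $S$. It is a principal $\cH$-bundle over $\XX^\circ$.
\item $\Gamma(\cU)\to\Gamma_d(\XX^\circ)$ is a principal bundle for the group $\Gamma(\cH)$.
\item The degree of $P$ differs from $d$, on each character of $H$, by an amount bounded in terms of the character, $\nu$ and $|S|$.
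\end{enumerate}
\end{lemma}

\begin{proof}
Begin with $P$ trivial. Cover the part of $X^\circ$ in each chart by finitely many sets $\{\theta\ne0\}$ on which $U$ has a section $\sigma$. For the germ $\gamma$ at $p\in S$, one of the $\theta$ has order bounded in terms of $\nu$. Put $v_0=\sigma(\gamma)$, a meromorphic germ in $V$, and
$$J:\mathfrak h\oplus\C^m\to V,\qquad J(\xi,y)=\xi v_0+d\sigma(\gamma)y.$$
This is the value along $\gamma$ of an invertible matrix of regular functions on $\{\theta\neq0\}$. By Lemma \ref{taylor} there is $e$, depending only on $\nu$, such that $J^{\pm1}=O(z^{-e})$ and
\begin{equation}\label{lin}
\exp(z^M\xi)\,\sigma(\gamma+z^My)=v_0+z^MJ\bigl((\xi,y)+O(z^{M-2e})\bigr).
\end{equation}
Take $M>2e$. Define $\cH$ near $p$ by the coordinates $h=\exp(z^M\xi)$, and $\cV$ by the coordinates
\begin{equation}\label{w}
v=v_0+z^MJw.
\end{equation}
The group law of $\cH$ extends over $p$ as addition. By \eqref{lin}, the trivialization $(h,x)\mapsto h\sigma(x)$ extends to a holomorphic map which is the identity $w=(\xi,y)$ over $p$. It is therefore an isomorphism between neighborhoods of the fibers over $p$ in $\cH\times_C\XX^\circ$ and in $\cV$. This proves (a) and (b). The action over $p$ is affine by continuity.

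The fibers of $\cH$ are connected, so a smooth section of $\XX^\circ$ of class $d$ lifts to $\cU$ away from a point $p_0\notin S$. We may take the lift to be given by $\sigma$ near $S$. The obstruction to extending it over $p_0$ lies in $\pi_1(H)$, and so is represented by a cocharacter of $R$. Re-glue $P,\cH,\cV,\cU$ around $p_0$ by this cocharacter. The section now lifts. Homotopic sections pull back $\cU$ to isomorphic torsors, so $\Gamma(\cU)$ is a principal $\Gamma(\cH)$-bundle over a union of components of $\Gamma(\XX^\circ)$. Both $\Gamma_d(\XX^\circ)$ and, by general position, $\Gamma(\cU)$ are connected. This proves (c).

A character of $H$ defines a line bundle on $X^\circ$, which extends to $X$, and $\sigma$ gives a rational frame of it. The difference in (d) is, up to sign, the sum over $p\in S$ of the orders of these frames along $\gamma$. Each order is bounded by a fixed multiple of $\ord\theta(\gamma)$.
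\end{proof}

\subsection{The linear case}

Let $\cA=\Omega^{0,1}(C,\on{ad}(P)(-MS))$, with forms of class $W^{2,2}$. An element $A\in\cA$ defines a holomorphic $H$-bundle $P_A$. It also defines a holomorphic structure $E_A$ on the vector bundle underlying $\cV$. By \eqref{w}, the bundles $E_A$ and $P_A\times_HV$ are $(M+e)|S|$-commensurable. Let $\cA_k\subset\cA$ be the open set where
$$H^1(C,E_A\otimes L)=0\quad\text{for all $L$ with }\deg L\ge-k.$$

\begin{lemma}\label{hn} {\rm (Positivity outside large codimension)}
Fix $\nu,M,\ell,k,\kappa$. If $|S|\le\ell$ and $d$ is sufficiently deep, then $\cA-\cA_k$ is contained in a countable union of submanifolds of codimension at least $\kappa$.
\end{lemma}

\begin{proof}
By Atiyah-Bott \cite[Sections 10, 14]{ab}, the holomorphic structures on a smooth $R$-bundle with Harder-Narasimhan type $\mu$ form a locally closed submanifold. Its normal space is a quotient of $H^1$ of the adjoint bundle, of complex dimension
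$$\sum_{\alpha(\mu)>0}(\alpha(\mu)+g-1),$$
the sum being over roots of $R$. Dividing by the unipotent radical maps $\cA$ to such a space of holomorphic structures. The map is transverse to the strata, since every class in $H^1$ has a representative supported away from $S$.

Outside strata of codimension at least $\kappa$, the type $\mu$ is therefore within bounded distance of its central part, which is determined by the degree of $P$. Associated bundles of semistable bundles with respect to irreducible representations are semistable \cite{rr}. Hence $P_A\times_HV$ has a filtration with semistable quotients whose slopes are values of weights of $V$ on $\mu$. By Lemma \ref{model} (d), these slopes are at least $\depth(d)$ minus a constant independent of $d$ and the jet. For deep $d$, Serre duality and commensurability give $A\in\cA_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Proposition \ref{crit} it suffices to verify $(*_{\nu,M})$ for $M$ as in Lemma \ref{model}. Fix $i\ge0$ and $\ell$, and put $k=i+2$. Consider the space of gauged maps
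$$B_k=\{(A,u)\in\cA_k\times\Gamma(\cV)\ |\ \overline\partial u+A\cdot u=0\}.$$
It is an affine bundle over $\cA_k$. Evaluation at $k$ or fewer points is a submersion, and its fibers are also affine bundles over $\cA_k$. For deep $d$ all these spaces are $(i+1)$-connected, by Lemma \ref{hn} and general position. The space $\Gamma(\cV)$ and its fibers of evaluation are contractible. Theorem \ref{key}, with $\ZZ=\cV-\cU$ and $a=i$, shows that
\begin{equation}\label{up}
B_k^\circ\to\Gamma(\cU)\quad\text{is $i$-acyclic.}
\end{equation}

A section $u$ of $\cU$ covers a holomorphic section $f$ of $\XX^\circ$ if and only if $\overline\partial u$ is tangent to the orbits of $\cH$. Since the action is free, this means that $\overline\partial u+A\cdot u=0$ for a unique $A\in\cA$, which depends continuously on $u$. In that case $f^*\cE$ and $E_A$ agree away from $S$. They are $c$-commensurable, with $c$ depending only on $\nu,M,\ell$. Indeed, $\sigma(f)$ gives a holomorphic trivialization of $P_A$ near $p$, and the trivialization of $\cE$ by $\sigma$ and its inverse extend after multiplication by a fixed power of $\theta$. There is also a generically surjective map $E_A\to f^*TX$.

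Let $\rho_0\ge k+c$, let $F$ be admissible, and let $B\subset\Gamma(\cU)$ be the preimage of $F^\circ$. By the last paragraph $B$ is an open subset of $B_k^\circ$, and
$$B^\circ_{\rho_1+c}\subset B\subset B^\circ_k .$$
By Lemma \ref{hn} and general position, $B\to B_k^\circ$ is $(i+1)$-connected for deep $d$. With \eqref{up} this shows that $B\to\Gamma(\cU)$ is $i$-acyclic. Finally, by Lemma \ref{model} (c), this is the map of homotopy fibers of $F^\circ\to\Gamma_d(\XX^\circ)$ over the classifying space of $\Gamma(\cH)$. The relative Serre spectral sequence shows that $F^\circ\to\Gamma_d(\XX^\circ)$ is $i$-acyclic.
\end{proof}

\subsection{Hilbert schemes of points in the plane}

We use the resolutions of Gaeta \cite{ga}, viewed as in Dr\'ezet-Trautmann \cite{drt} as points of a representation of a non-reductive group.

\begin{proof}[Proof of Theorem \ref{C}]
Write $n=r(r+1)/2+s$ with $0\le s\le r$. The hypothesis says that $s\neq0$ and $2s\ne r$. Define bundles on $\P^2$ by
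$$\begin{array}{lll}
G_1=\cO(-r-1)^{r-2s}\oplus\cO(-r-2)^s, & G_0=\cO(-r)^{r-s+1} & (2s<r),\\[2pt]
G_1=\cO(-r-2)^s, & G_0=\cO(-r)^{r-s+1}\oplus\cO(-r-1)^{2s-r} & (2s>r).
\end{array}$$
In both cases $G_0-G_1$ has rank one, $c_1=0$ and $c_2=n$. Put
$$V=\Hom(G_1,G_0),\qquad H=(\Aut G_1\times\Aut G_0)/\C^\times,$$
and let $U\subset V$ be the set of maps $\phi$ with finite degeneracy locus. It is non-empty because $G_1^\vee\otimes G_0$ is globally generated. By the Hilbert-Burch theorem, the cokernel of $\phi\in U$ is an ideal sheaf $I$ of colength $n$. This defines a morphism $U\to X=\Hilb^n(\P^2)$.

\smallskip\noindent\emph{The complement of $U$ has codimension at least two.}
For a line $\lambda\subset\P^2$ let $\Delta_\lambda\subset V$ be the set of maps that degenerate at some point of $\lambda$. By global generation it is an irreducible proper closed subset. It contains $V-U$, since every curve meets $\lambda$. Given $\phi\in U$, choose a line $\lambda$ meeting its degeneracy locus and a line $\lambda'$ missing it. Then $\Delta_\lambda\cap\Delta_{\lambda'}$ is a proper closed subset of $\Delta_\lambda$ containing $V-U$.

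\smallskip\noindent\emph{The map $U\to X$ is a principal bundle over an open set $X^\circ$.}
All $\Ext^1$ groups between $G_0$ and $G_1$, and from each to itself, vanish. So do $\Hom(G_0,G_1)$ and $\Ext^2(G_0,G_1)$. It follows that $\Ext^1(G_0,I)=0$ and that the derivative
$$V\to\Hom(G_1,I)\to\Ext^1(I,I)$$
is surjective. It also follows that an isomorphism of cokernels lifts uniquely to the resolutions. Since $\Aut(I)=\C^\times$, the fibers of the smooth morphism $U\to X$ are free $H$-orbits. The character $\det G_0/\det G_1$ has weight one on the scalars, so $H$ is a direct factor of $\Aut G_1\times\Aut G_0$. The latter group is an extension of a product of general linear groups by a unipotent group. Hence every $H$-torsor is Zariski locally trivial.

\smallskip\noindent\emph{The complement of $X^\circ$ has codimension at least two.}
The group $\Pic(X^\circ)=\Pic^H(V)$ is the character group of $H$. This is $\Z^2$, because each of the three line bundles occurs with positive multiplicity. By Fogarty \cite{fo}, $\Pic(X)\cong\Z^2$. So the surjection $\Pic(X)\to\Pic(X^\circ)$ is injective. Since $X$ is projective, $X-X^\circ$ contains no divisor.

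\smallskip
Finally, a class $d$ determines a rational central cocharacter of $R$. Let $a_0,a_1,a_2$ be its weights on the summands $\cO(-r),\cO(-r-1),\cO(-r-2)$, defined up to a common constant. Then
$$\depth(d)=\begin{cases}\min(a_0-a_1,\ a_0-a_2)&2s<r,\\ \min(a_0-a_2,\ a_1-a_2)&2s>r.\end{cases}$$
In each case this is the minimum of two independent linear forms on $H_2(X,\Q)$, so it is positive on a non-empty open cone.
\end{proof}

\begin{remark} {\rm (Homological stability)}
Suppose that $X$ is simply connected and $(X,\cE)$ has the Segal property, as in Theorems \ref{B} and \ref{C}. For large $\rho$ and deep $d$, the $\rho$-free maps of class $d$ form a smooth connected variety. They therefore single out one irreducible component of the space of maps, of the expected dimension. If $C=\P^1$ and $j$ is a base point, then $\Map_d(j)$ is homotopy equivalent to the identity component $\Omega^2_0X$ of the double loop space. Thus $H_i(\Free^\rho_d(j))\cong H_i(\Omega^2_0X)$ for large $\rho$ and all sufficiently deep $d$.
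\end{remark}

\end{document}
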